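\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A short pathway to spectral asymmetry:\\ curl, the heat kernel and the eta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

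\begin{abstract}
Capoferri and Vassiliev proved that, on a closed oriented Riemannian 3-manifold, the local and global eta invariants of curl are regularised traces of the difference of its positive and negative spectral projections. We give a short proof of their theorem. The first two heat coefficients of the Hodge Laplacian and the Bianchi identities yield one estimate, uniform near the diagonal, from which the theorem follows by dominated convergence. No pseudodifferential calculus is used. The existence of the regularised trace and the regularity of the eta function at zero are proved along the way.

\medskip

{\bf 2020 MSC classes:} primary 58J50; secondary 35P20, 58J28, 58J35.
\end{abstract}

\tableofcontents

\section{Statement of the problem}
\label{sec:problem}

A self-adjoint first order operator on a closed manifold typically has infinitely many eigenvalues of either sign, and its \emph{spectral asymmetry} is the excess of one sign over the other. Atiyah, Patodi and Singer \cite{APS1,APS3} measured this excess by the \emph{eta invariant}, the value at $s=0$ of the analytic continuation of $\sum\sgn\lambda\,|\lambda|^{-s}$. For the operator curl, Capoferri and Vassiliev \cite{CV1} introduced a second measure, a regularised trace of the difference of two spectral projections. In \cite{CV2} they proved that the two measures agree, both pointwise and globally. The purpose of this paper is to give a short proof of that result.

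\medskip

Throughout, $(M,g)$ is a connected closed oriented Riemannian 3-manifold with Riemannian density $\rho$, differential forms are real-valued, and $L:=\dr\delta+\delta\dr$ is the nonnegative Hodge Laplacian on 1-forms. The operator $\curl:=*\dr$ annihilates closed 1-forms. On their orthogonal complement, the coexact 1-forms, it is self-adjoint and satisfies $\curl^2=L$, and its spectrum there is discrete and does not contain zero; see, e.g., \cite{Baer}. Let $u_j$, $j\in\mathbb Z\setminus\{0\}$, be an orthonormal basis of coexact 1-forms with $\curl u_j=\lambda_ju_j$.

\begin{definition}
The \emph{local} and \emph{global eta functions} of curl are the analytic continuations of
\begin{equation}
\label{eq:eta}
\eta_{\curl}^\loc(x;s):=\sum_j\frac{\sgn\lambda_j}{|\lambda_j|^s}\,\|u_j(x)\|^2,
\qquad
\eta_{\curl}(s):=\sum_j\frac{\sgn\lambda_j}{|\lambda_j|^s},
\end{equation}
where the series converge absolutely for $\operatorname{Re}s>3$. Their values at $s=0$ are the \emph{local} and \emph{global eta invariants}.
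\end{definition}

Let $P_\pm$ be the orthogonal projections onto the closed span of the $u_j$ with $\pm\lambda_j>0$. The Schwartz kernel of $P_+-P_-$ with respect to Riemannian volume is the distribution
$\sum_j\sgn\lambda_j\,[u_j]_\alpha(x)\,[u_j]^\beta(y)$.
Its two indices belong to different points. To contract them one uses the parallel transport $Z_\beta{}^\alpha(y,x)$ from $y$ to $x$ along the shortest geodesic. For $x$ and $y$ close, put
\[
w_j(x,y):=[u_j]_\alpha(x)\,[u_j]^\beta(y)\,Z_\beta{}^\alpha(y,x).
\]

\begin{definition}[\cite{CV1,CV2}]
The \emph{asymmetry operator} is the scalar operator with Schwartz kernel
\begin{equation}
\label{eq:a}
\mathfrak a(x,y):=\chi(\dist(x,y)/\epsilon)\sum_j\sgn\lambda_j\,w_j(x,y),
\end{equation}
where $\chi$ is a compactly supported smooth cut-off equal to $1$ near zero and $\epsilon>0$ is small. Its \emph{regularised local} and \emph{global traces} are
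\begin{equation}
\label{eq:psi}
\psi_{\curl}^\loc(x):=\lim_{r\to0^+}\frac1{4\pi r^2}\int_{\mathbb S_r(x)}\mathfrak a(x,y)\,\dr S_y,
\qquad
\psi_{\curl}:=\int_M\psi_{\curl}^\loc(x)\,\rho(x)\,\dr x,
\end{equation}
where $\mathbb S_r(x)$ is the geodesic sphere with centre $x$ and radius $r$, and $\dr S_y$ is its area element.
\end{definition}

That \eqref{eq:psi} makes sense is itself a theorem \cite[Theorem~1.6]{CV1}. We shall prove this too.

Only a neighbourhood of the diagonal matters in \eqref{eq:psi}. We therefore work on
\[
U:=\{(x,y)\in M\times M\ |\ \dist(x,y)<r_0\},
\]
where $r_0>0$ is small compared with the injectivity radius and the cut-off in \eqref{eq:a} equals $1$ on $U$.

\begin{remark}
The tools used below are classical. The expression of the eta function as a Mellin transform of a heat kernel goes back to \cite{APS1}. For Dirac operators, heat kernel methods give regularity of the local eta function at zero, see Bismut and Freed \cite{BF} and Branson and Gilkey \cite{BG}. Expansions in a radially parallel frame are standard in local index theory \cite{ABP,BGV}, and off-diagonal heat coefficients have been computed to much higher order than we need, see, e.g., \cite{GSZ}.

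Relations between finite parts and zeta-regularised values are also known in other settings. Paycha and Scott \cite{PS} treat general pseudodifferential operators, and B\"ar and Strohmaier \cite{BS} relate eta invariants to the regular part of a Feynman propagator. We use neither result.
\end{remark}

\subsection*{Notation}
\addcontentsline{toc}{subsection}{Notation}

\begin{center}
\begin{tabular}{ll}
\hline
\textbf{Symbol} & \textbf{Description}\\
\hline
$r$ & Geodesic distance $\dist(x,y)$\\
$G_t(r)$ & Euclidean heat kernel $(4\pi t)^{-3/2}e^{-r^2/(4t)}$\\
$\varepsilon_{abc}$, $E_{\alpha\beta\gamma}$ & Antisymmetric symbol with $\varepsilon_{123}=1$, and the tensor $\rho\,\varepsilon_{\alpha\beta\gamma}$\\
$R_{abcd}$ & $g(\Riem(e_c,e_d)e_b,e_a)$ for an orthonormal basis $e_a$,\\
& where $\Riem(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$\\
$\Ric_{ab}$ & Ricci tensor $R_{cacb}$ (repeated indices are summed)\\
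$C$ & Positive constants independent of $t$, $x$ and $y$\\
\hline
\end{tabular}
\end{center}

\section{Main results}
\label{sec:main}

We prove the following statement, which contains \cite[Theorem~2.1]{CV2}.

\begin{theorem}
\label{thm:main}
The eta functions \eqref{eq:eta} extend holomorphically to $\operatorname{Re}s>-1$. The limit in \eqref{eq:psi} exists uniformly in $x\in M$ and is continuous in $x$. Moreover,
\[
\psi_{\curl}^\loc(x)=\eta_{\curl}^\loc(x;0),
\qquad
\psi_{\curl}=\eta_{\curl}(0).
\]
\end{theorem}

The proof in \cite{CV2} builds on the symbol calculations of \cite{CV1}. It embeds the asymmetry operator in a family $A^{(s)}$ and computes four terms of the symbol of $A^{(s)}$ from the resolvent of $L$. It then subtracts a reference operator, whose Fourier transform has to be controlled uniformly in $s$.

\medskip

Our strategy is to express both sides of the identity through one smooth function.

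\begin{definition}
For $t>0$ and $(x,y)\in U$, the \emph{matrix trace of the heat kernel of curl} is
\begin{equation}
\label{eq:k}
\mathfrak k_t(x,y):=\sum_j\lambda_j\,e^{-t\lambda_j^2}\,w_j(x,y).
\end{equation}
\end{definition}

Since $\sgn\lambda=\pi^{-1/2}\int_0^\infty t^{-1/2}\lambda e^{-t\lambda^2}\dr t$, one expects the integral $\pi^{-1/2}\int_0^\infty t^{-1/2}\,\mathfrak k_t(x,y)\,\dr t$ to give $\mathfrak a(x,y)$ off the diagonal and the local eta invariant on it. The issue is thus to interchange integration in $t$ with the limit $y\to x$. The next theorem isolates the only term which prevents this. Put
\begin{equation}
\label{eq:Q}
\mathcal C_{\gamma\sigma}:=E^{\alpha\beta}{}_\gamma\,\nabla_\alpha\Ric_{\beta\sigma},
\qquad
Q(x,y):=\mathcal C_{\gamma\sigma}(x)\,[\exp_x^{-1}y]^\gamma\,[\exp_x^{-1}y]^\sigma.
\end{equation}
The tensor $\mathcal C$ is trace-free, because $\Ric$ is symmetric.

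\begin{theorem}
\label{thm:estimate}
For $0<t\le1$ and $(x,y)\in U$ we have
\[
\left|\,\mathfrak k_t(x,y)-\tfrac16\,G_t(r)\,Q(x,y)\right|\le C.
\]
\end{theorem}

The term containing $Q$ vanishes on the diagonal, and a trace-free quadratic form has zero mean over Euclidean spheres. Hence this term contributes to neither side of Theorem~\ref{thm:main}. What remains is bounded, so dominated convergence applies.

Apart from textbook Riemannian geometry and Hodge theory, the only result we quote is the short-time expansion of the heat kernel of $L$, stated below as Theorem~\ref{thm:heat}.

\subsection*{Structure of the paper}
\addcontentsline{toc}{subsection}{Structure of the paper}

Section~\ref{sec:heat} proves Theorem~\ref{thm:estimate}. Section~\ref{sec:integrals} justifies the two integral representations mentioned above, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:remarks} compares the outcome with earlier results.

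\section{The matrix trace of the heat kernel of curl}
\label{sec:heat}

\subsection{The heat kernel in a parallel frame}

Fix $x\in M$ and a positively oriented orthonormal basis of $T_xM$. Let $y^a$ be the corresponding normal coordinates, so that $r=|y|$. Extend the basis to a frame $e_a$ by parallel transport along geodesics issuing from $x$.

In this section $O(r^n)$ denotes a smooth function of $y$ vanishing to order at least $n$ at $y=0$, so that differentiation lowers $n$ by one. By compactness, all estimates are uniform in $x$ and in the choice of basis. The fields $e_a$ and $\partial_a$ agree at $x$, and their covariant derivatives vanish there. Hence
\begin{equation}
\label{eq:normal}
e_a=\partial_a+O(r^2),\qquad g^{ab}=\delta^{ab}+O(r^2),\qquad\rho=1+O(r^2).
\end{equation}

We write 1-forms as columns of their components in the frame $e_a$, and let differential operators act on $3\times3$ matrix functions column by column. Then $\nabla_{\partial_b}=\partial_b+\omega_b$, where $[\omega_b]_{ca}:=g(\nabla_{\partial_b}e_a,e_c)$. The Weitzenb\"ock formula $L=\nabla^*\nabla+\Ric$ becomes
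\begin{equation}
\label{eq:L}
L=-\rho^{-1}(\partial_b+\omega_b)\,\rho\,g^{bd}\,(\partial_d+\omega_d)+\Ric.
\end{equation}

Let $H_t(y)$ be the matrix of the kernel of $e^{-tL}$, viewed as a map from $T_x^*M$ to $T_y^*M$. Expand it in an eigenbasis of $L$ consisting of the $u_j$ and of closed forms. The latter are annihilated by curl, so
\[
[\curl H_t]_{ca}(y)=\sum_j\lambda_j\,e^{-t\lambda_j^2}\,[u_j]_c(y)\,[u_j]_a(x).
\]
In our frame $Z$ is the identity matrix, and therefore
\begin{equation}
\label{eq:ktrace}
\mathfrak k_t(x,y)=\tr\curl H_t(y).
\end{equation}
In particular, $\mathfrak k_t(x,y)$ is smooth in $(t,x,y)$ for $t>0$.

The following is the Minakshisundaram--Pleijel expansion, which holds for every operator of Laplace type. See \cite[Theorems~2.26 and~2.30]{BGV}, where it is written for half-densities, or \cite[Theorem~7.15]{Roe}.

\begin{theorem}
\label{thm:heat}
There are matrix functions $\Phi_n(y)$, depending smoothly on $y$, $x$ and the basis, with the following property. For $N$ large enough, $H_t-G_t(r)\sum_{n=0}^Nt^n\Phi_n$ and its first derivatives in $y$ are bounded uniformly over $0<t\le1$ and $(x,y)\in U$. The first two coefficients are
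\begin{equation}
\label{eq:Phi}
\Phi_0=\rho^{-1/2}\,\mathrm I,
\qquad
\Phi_1(y)=-\rho^{-1/2}(y)\int_0^1\bigl(\rho^{1/2}L\Phi_0\bigr)(\tau y)\,\dr\tau.
\end{equation}
\end{theorem}

Since $z^ne^{-z^2/4}$ is bounded for $z=r/\sqrt t\ge0$, we have
\begin{equation}
\label{eq:gauss}
(r^3+tr+t^2)\,G_t(r)\le C\qquad\text{for }0<t\le1.
\end{equation}
As $\partial_bG_t=-y^bG_t/(2t)$, it follows that the terms $t^nG_t\Phi_n$ with $n\ge2$ are bounded together with their first derivatives. Thus \eqref{eq:ktrace} gives
\begin{equation}
\label{eq:twoterms}
\mathfrak k_t=\tr\curl(G_t\Phi_0)+\tr\curl(t\,G_t\Phi_1)+O(1).
\end{equation}

For a matrix $X$ put $V_b(X):=\varepsilon_{abc}X_{ca}$. This vanishes when $X$ is symmetric. From $[\curl u]_a=\varepsilon_{abc}[\nabla_{e_b}u]_c$ we obtain
\begin{equation}
\label{eq:trcurl}
\tr\curl X=e_b\bigl(V_b(X)\bigr)+V_b\bigl(\omega(e_b)X\bigr),
\end{equation}
where $\omega:=\omega_b\,\dr y^b$.

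\subsection{Two consequences of the Bianchi identities}

In the next lemma $R$, $\nabla R$, $\nabla\Ric$ and $\mathcal C$ are evaluated at $x$.

\begin{lemma}
\label{lem:bianchi}
We have $\omega_b=O(r)$ and
\begin{align}
\label{eq:first}
V_b\bigl(\omega(e_b)\bigr)&=O(r^3),\\
\label{eq:second}
V_b(\Phi_1)&=-\tfrac13\,\mathcal C_{bd}\,y^d+O(r^2).
\end{align}
\end{lemma}

\begin{proof}
The curvature matrices $F_{db}:=\partial_d\omega_b-\partial_b\omega_d+[\omega_d,\omega_b]$ satisfy
\[
[F_{db}]_{ca}=g(\Riem(\partial_d,\partial_b)e_a,e_c)=R_{cadb}+\nabla_mR_{cadb}\,y^m+O(r^2).
\]
The frame is radially parallel, so $y^d\omega_d=0$, and hence $y^dF_{db}=(y^d\partial_d+1)\,\omega_b$. Comparing Taylor coefficients we get
\begin{equation}
\label{eq:omega}
[\omega_b]_{ca}=\tfrac12R_{cadb}\,y^d+\tfrac13\nabla_mR_{cadb}\,y^dy^m+O(r^3).
\end{equation}
In particular $\omega_b=O(r)$, and \eqref{eq:normal} gives $\omega(e_b)=\omega_b+O(r^3)$. By the first Bianchi identity, $\varepsilon_{abc}R_{cadb}=0$ and $\varepsilon_{abc}\nabla_mR_{cadb}=0$. This proves \eqref{eq:first}.

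Next, apply \eqref{eq:L} to $\Phi_0=\rho^{-1/2}\,\mathrm I$. The terms not containing $\omega$ add up to a symmetric matrix $S$. Since $\omega_b=O(r)$ and the first derivatives of $\rho$ and $g^{bd}$ are $O(r)$, we find
\[
L\Phi_0=S-\partial_b\omega_b+O(r^2).
\]
By \eqref{eq:omega}, the identity $R_{cabb}=0$ and the contracted second Bianchi identity,
\[
[\partial_b\omega_b]_{ca}=\tfrac13\nabla_bR_{cadb}\,y^d+O(r^2)
=\tfrac13\left(\nabla_a\Ric_{cd}-\nabla_c\Ric_{ad}\right)y^d+O(r^2).
\]
Since $\mathcal C_{bd}=\varepsilon_{cab}\nabla_c\Ric_{ad}$, it follows that $V_b(L\Phi_0)=\frac23\,\mathcal C_{bd}\,y^d+O(r^2)$. Substituting this into \eqref{eq:Phi}, where $-\int_0^1\tau\,\dr\tau=-\frac12$, we obtain \eqref{eq:second}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:estimate}}

We apply \eqref{eq:trcurl} to the two terms in \eqref{eq:twoterms}. The matrix $G_t\Phi_0$ is scalar, so \eqref{eq:first} gives
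\[
\tr\curl(G_t\Phi_0)=G_t\,\rho^{-1/2}\,V_b\bigl(\omega(e_b)\bigr)=G_t\,O(r^3).
\]
For the second term we have
\[
\tr\curl(t\,G_t\Phi_1)
=t\,e_b(G_t)\,V_b(\Phi_1)
+t\,G_t\left[e_b\bigl(V_b(\Phi_1)\bigr)+V_b\bigl(\omega(e_b)\Phi_1\bigr)\right].
\]
By \eqref{eq:second} and $\omega_b=O(r)$, the square bracket equals $-\frac13\,\mathcal C_{bb}+O(r)$. This is $O(r)$ because $\mathcal C$ is trace-free. Furthermore, $t\,e_b(G_t)=-\frac12G_t\,(y^b+O(r^3))$ by \eqref{eq:normal}. Using \eqref{eq:second} again, we arrive at
\[
\tr\curl(t\,G_t\Phi_1)=\tfrac16\,G_t\,\mathcal C_{bd}\,y^by^d+G_t\,O(r^3)+t\,G_t\,O(r).
\]
Here $\mathcal C_{bd}\,y^by^d=Q(x,y)$, and all the error terms are bounded by \eqref{eq:gauss}. \qed

\section{From $\mathfrak k_t$ to $\eta_{\curl}$ and $\mathfrak a$}
\label{sec:integrals}

We first deal with large $t$. Let $\mu:=\min_j\lambda_j^2>0$. For $t\ge1$ we have $|\lambda_j|e^{-t\lambda_j^2}\le e^{-\mu(t-1)}e^{-\lambda_j^2/2}$. Also, $2|w_j(x,y)|\le\|u_j(x)\|^2+\|u_j(y)\|^2$. The sum $\sum_je^{-\lambda_j^2/2}\|u_j(x)\|^2$ is at most the pointwise trace of the kernel of $e^{-L/2}$, which is bounded on $M$. Hence
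\begin{equation}
\label{eq:large}
|\mathfrak k_t(x,y)|\le Ce^{-\mu t}\qquad\text{for }t\ge1.
\end{equation}
Put $\mathfrak c_t:=\mathfrak k_t-\frac16G_tQ$. Theorem~\ref{thm:estimate} and \eqref{eq:large} give $|\mathfrak c_t|\le C(1+t)^{-3/2}$ on $U$ for all $t>0$. By dominated convergence, the function
\begin{equation}
\label{eq:ac}
\mathfrak a_c(x,y):=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\mathfrak c_t(x,y)\,\dr t
\end{equation}
is continuous on $U$, including the diagonal.

\begin{lemma}
\label{lem:eta}
Both eta functions extend holomorphically to $\operatorname{Re}s>-1$, and
\[
\eta_{\curl}^\loc(x;0)=\mathfrak a_c(x,x),
\qquad
\eta_{\curl}(0)=\int_M\mathfrak a_c(x,x)\,\rho(x)\,\dr x.
\]
\end{lemma}

\begin{proof}
For $\operatorname{Re}s>3$ the series \eqref{eq:eta} converge absolutely, so \eqref{eq:k} may be integrated term by term:
\begin{equation}
\label{eq:mellin}
\eta_{\curl}^\loc(x;s)=\frac1{\Gamma\left(\frac{s+1}2\right)}\int_0^\infty t^{(s-1)/2}\,\mathfrak k_t(x,x)\,\dr t.
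\end{equation}
Integrating over $M$ gives $\eta_{\curl}(s)$. Since $Q(x,x)=0$, we have $\mathfrak k_t(x,x)=\mathfrak c_t(x,x)$. By Theorem~\ref{thm:estimate} and \eqref{eq:large}, this is bounded by $Ce^{-\mu t}$ for all $t>0$ and $x\in M$. Therefore the right-hand side of \eqref{eq:mellin} and its integral over $M$ are holomorphic for $\operatorname{Re}s>-1$. Now set $s=0$.
\end{proof}

\begin{lemma}
\label{lem:kernel}
On $U$ the distribution $\mathfrak a$ is a bounded function, given off the diagonal by
\begin{equation}
\label{eq:decomposition}
\mathfrak a(x,y)=\frac{Q(x,y)}{12\pi^2r^2}+\mathfrak a_c(x,y).
\end{equation}
\end{lemma}

\begin{proof}
For $r>0$ the substitution $z=r^2/(4t)$ gives
\[
\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,G_t(r)\,\dr t=\frac1{2\pi^2r^2}.
\]
Hence $\pi^{-1/2}\int_0^\infty t^{-1/2}\,\mathfrak k_t\,\dr t$ equals the right-hand side of \eqref{eq:decomposition}. Since $|Q|\le Cr^2$, we also see that $\int_0^\infty t^{-1/2}|\mathfrak k_t|\,\dr t\le C$ on $U$.

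Let $\varphi\in C_0^\infty(U)$, and write $(\,\cdot\,,\varphi)$ for the pairing on $M\times M$ with respect to Riemannian volume. The numbers $(w_j,\varphi)$ are the diagonal matrix elements $\langle u_j,Tu_j\rangle$ of the operator $T$ with smooth kernel $\varphi Z$. Such an operator is of trace class, so $\sum_j|(w_j,\varphi)|<\infty$. Therefore
\[
(\mathfrak a,\varphi)
=\sum_j\sgn\lambda_j\,(w_j,\varphi)
=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,(\mathfrak k_t,\varphi)\,\dr t
=\left(\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}\,\mathfrak k_t\,\dr t\,,\ \varphi\right).
\]
The last two equalities are applications of Fubini's theorem. The first of them is justified by the summability of $(w_j,\varphi)$, and the second by the bound on $\int_0^\infty t^{-1/2}|\mathfrak k_t|\,\dr t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We average \eqref{eq:decomposition} over $\mathbb S_r(x)$, as in \cite{CV1}. In normal coordinates write $y=r\theta$ with $|\theta|=1$. Then $Q(x,y)/r^2=\mathcal C_{bd}\,\theta^b\theta^d$ and $\dr S_y=r^2(1+O(r^2))\,\dr\theta$, where $\dr\theta$ is the area element of the unit sphere. We have
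\[
\frac1{4\pi}\int_{|\theta|=1}\mathcal C_{bd}\,\theta^b\theta^d\,\dr\theta=\tfrac13\,\mathcal C_{bb}=0,
\]
so the first term in \eqref{eq:decomposition} contributes $O(r^2)$ to the average. The function $\mathfrak a_c$ is uniformly continuous near the diagonal, so the contribution of the second term tends to $\mathfrak a_c(x,x)$ uniformly in $x$.

Thus the limit in \eqref{eq:psi} exists uniformly and equals the continuous function $\mathfrak a_c(x,x)$. Lemma~\ref{lem:eta} now gives the holomorphy of the eta functions and the identities $\psi_{\curl}^\loc(x)=\eta_{\curl}^\loc(x;0)$ and $\psi_{\curl}=\eta_{\curl}(0)$. \qed

\section{Concluding remarks}
\label{sec:remarks}

The splitting of $\mathfrak a$ into a bounded term of zero mean and a continuous term is due to Capoferri and Vassiliev \cite{CV1,CV2}. The coefficient $1/(12\pi^2)$ in \eqref{eq:decomposition} agrees, sign included, with that of the reference operator subtracted at $s=0$ in \cite[Section~7]{CV2}, which is an independent check on Lemma~\ref{lem:bianchi}. The simplification comes from making the splitting before integrating in $t$. The continuous term is then given by \eqref{eq:ac}, and its value on the diagonal is already the classical integral for the local eta invariant.

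Our argument does not rederive the full description of $A^{(s)}$ as a pseudodifferential operator given in \cite[Theorem~2.3]{CV2}, which Theorem~\ref{thm:main} does not require. Also, the half-plane $\operatorname{Re}s>-1$ is not the largest possible: Bracchi, Capoferri and Vassiliev \cite{BCV} have shown, by constructing the propagator of curl, that both eta functions are holomorphic for $\operatorname{Re}s>-2$.

\end{document}
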